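\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}^1}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\MOB}{\operatorname{M\ddot{o}b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dWP}{d_{\mathrm{WP}}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp inequalities for Loewner energy,\\ curve composition, and Weil--Petersson distance}
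\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jordan curves of finite Loewner energy $I^L$ can be composed by composing their conformal weldings. We prove that
$$\sqrt{I^L(\gamma\circ\eta)}\le \sqrt{I^L(\gamma)}+\sqrt{I^L(\eta)},$$
and we determine exactly which triples of energies occur. This replaces the curve-dependent constant in an inequality of Mesikepp and Yang by the optimal constant $2$. For self-compositions, where the known bounds were exponential, we show $I^L(\gamma^n)=o(n^2)$, and we show that no better rate holds in general.

We also prove that the Loewner energy is comparable to the square of the Weil--Petersson distance to the circle,
$$c\,\dWP(\gamma,0)^2\le \pi I^L(\gamma)\le \dWP(\gamma,0)^2,$$
with a universal $c>0$ and a sharp upper bound. The main step is to compare $I^L(\gamma)$ with the Schwarzian derivatives of the two Riemann maps of $\gamma$, with constants independent of the curve.
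\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

The Loewner energy first appeared in the study of Schramm--Loewner evolutions, in work of Friz--Shekhar \cite{FS} and Wang \cite{W1}, and was extended to Jordan curves by Rohde--Wang \cite{RW}. Wang \cite{W2} then expressed it through conformal maps. Let $f:\D\to\Omega$ and $g:\D^*\to\Omega^*$ be Riemann maps to the two sides of a bounded Jordan curve $\gamma$, with $g(\infty)=\infty$, and write $\calA_f=f''/f'$. Then
\begin{equation}\label{eq:disk}
I^L(\gamma)=\frac1\pi\int_\D|\calA_f|^2\,dA+\frac1\pi\int_{\D^*}|\calA_g|^2\,dA+4\log\left|\frac{f'(0)}{g'(\infty)}\right|.
\end{equation}
If instead $\infty\in\gamma$, and $f,g$ are defined on the upper and lower half-planes and fix $\infty$, then
\begin{equation}\label{eq:half}
I^L(\gamma)=\frac1\pi\int_\H|\calA_f|^2\,dA+\frac1\pi\int_{\H^*}|\calA_g|^2\,dA.
\end{equation}
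Formula \eqref{eq:disk} identifies $\pi I^L$ with the universal Liouville action of Takhtajan--Teo \cite{TT}, a K\"ahler potential on the Weil--Petersson Teichm\"uller space $T_0(1)$.

The conformal weldings $h=g^{-1}\circ f$ of finite-energy curves form a group. Given curves $\gamma$ and $\eta$ with chosen weldings $h_\gamma$ and $h_\eta$, we write $\gamma\circ\eta$ for the curve welded by $h_\gamma\circ h_\eta$, and $\gamma^n$ for the curve welded by the $n$th iterate of $h_\gamma$. Mesikepp and Yang \cite{MY} asked how the energy behaves under this operation. For $K$-quasicircles of finite energy they proved
\begin{gather}
I^L(\gamma\circ\eta)\le(4+K^2)^2\big(I^L(\gamma)+I^L(\eta)\big),\label{eq:MY1}\\
\limsup_{n\to\infty}\tfrac1n\log I^L(\gamma^n)\le\log(K^2+K^{-2}).\label{eq:MY2}
\end{gather}
They left open whether \eqref{eq:MY1} holds with constant $1$, or with any constant independent of the curves, and whether exponential growth actually occurs. We answer these questions by finding the optimal form of both inequalities.

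\subsection{Two main inequalities: composition and iteration}

Our first result describes all possible energies of a composition.

\begin{thm}\label{thm:triangle}
For Jordan curves $\gamma$ and $\eta$ of finite Loewner energy, and any choice of their weldings,
\begin{equation}\label{eq:triangle}
\Big|\sqrt{I^L(\gamma)}-\sqrt{I^L(\eta)}\Big|\le\sqrt{I^L(\gamma\circ\eta)}\le\sqrt{I^L(\gamma)}+\sqrt{I^L(\eta)}.
\end{equation}
Moreover, three positive numbers $a,b,c$ occur as $I^L(\gamma)$, $I^L(\eta)$, $I^L(\gamma\circ\eta)$ if and only if
\begin{equation}\label{eq:range}
\big|\sqrt a-\sqrt b\big|<\sqrt c<\sqrt a+\sqrt b.
\end{equation}
In that case $\gamma$ and $\eta$ may be taken to be analytic $K$-quasicircles, for any prescribed $K>1$.
\end{thm}

\noindent In particular,
$$I^L(\gamma\circ\eta)\le2\big(I^L(\gamma)+I^L(\eta)\big),$$
and the constant $2$ cannot be lowered, even on the class of $K$-quasicircles with $K$ close to $1$. So the energy itself is not sub-additive, but its square root is.

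Our second result gives the optimal growth rate under iteration.

\begin{thm}\label{thm:growth}
\begin{enumerate}[$(i)$]
\item If $\gamma$ has finite Loewner energy, then $I^L(\gamma^n)\le n^2I^L(\gamma)$ for all $n$, and
$$\lim_{n\to\infty}\frac{I^L(\gamma^n)}{n^2}=0.$$
\item For every sequence of positive numbers $\varepsilon_n\to0$ there is a finite-energy curve $\gamma$ with $I^L(\gamma^n)\ge\varepsilon_nn^2$ for all large $n$.
\item If $\gamma$ is $C^\infty$, then $I^L(\gamma^n)=O(n)$. There are analytic curves for which $I^L(\gamma^n)/n$ has a positive limit.
\end{enumerate}
\end{thm}

\subsubsection{Discussion and related results}

The best earlier growth bound we know of is due to Fan--Viklund--Wang \cite[Cor.~1.13]{FVW}. They replace the right side of \eqref{eq:MY2} by $\log K'$, where $h_\gamma$ has a $K'$-quasiconformal extension to the disk. Theorem \ref{thm:growth} shows that the energy never grows exponentially. Alekseev--Shatashvili--Takhtajan \cite{AST} give an exact cocycle formula for $I^L(\gamma\circ\eta)-I^L(\gamma)-I^L(\eta)$ on analytic curves. Theorem \ref{thm:triangle} shows that this difference is at most $2\sqrt{I^L(\gamma)I^L(\eta)}$ in absolute value, and that it takes both signs.

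In \cite{MY}, weldings that represent points of $T_0(1)$ are normalized to fix three points. This makes no difference here. Any pair $(h_1,h_2)$ can be replaced by a normalized pair $(S\circ h_1\circ T^{-1},T\circ h_2)$, with $S,T$ M\"obius, without changing the three energies. The examples for Theorem \ref{thm:growth} have at least three fixed points, so they are M\"obius conjugate to normalized weldings.

\subsection{Proof approach for the main inequalities: stretch exponents}

A welding $h$ acts on $H^{1/2}(\SSS)$ by pullback. The singular values of this operator have the form $e^{\pm r_j}$, and
\begin{equation}\label{eq:introspec}
I^L(h)=24\sum_{j\ge1}\log\cosh r_j .
\end{equation}
This is a reformulation of the determinant formula of \cite{TT}, and equivalent statements appear in \cite[Thms.~1.6 and 1.10]{FVW}. Horn's inequality \cite{Horn} controls the exponents $r_j$ of a composition, and \eqref{eq:triangle} then follows from elementary properties of $\log\cosh$. For matrices, the resulting inequality is Sra's theorem that the square root of the S-divergence is a metric \cite{Sra}. We include a short proof in our setting.

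Sharpness does not follow from matrix considerations, since pullback operators are very special. We obtain it from two families of weldings: those of lemniscates, and those made of many small, well-separated bumps.

\subsection{A companion result: energy and Weil--Petersson distance}

By Theorem \ref{thm:triangle}, $\sqrt{I^L(h_1\circ h_2^{-1})}$ is a right-invariant metric on $T_0(1)$. It is natural to compare it with the Weil--Petersson distance $\dWP$, normalized as in \cite{TT,BBVW}.

Bridgeman--Bromberg--Vargas Pallete--Wang \cite[Thm.~6.3]{BBVW} proved a linear lower bound $I^L(h)\ge c_1\dWP(h,\id)-c_2$. In the other direction, \cite[Cor.~1.7]{MY} bounds $I^L(h)$ by an unspecified function of $\dWP(h,\id)$, and the authors suggest, by analogy with quasi-Fuchsian manifolds, that this function might be linear. The true relation is quadratic.

\begin{thm}\label{thm:distance}
There is a universal constant $c>0$ such that every finite-energy welding $h$ satisfies
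\begin{equation}\label{eq:distance}
c\,\dWP(h,\id)^2\le\pi I^L(h)\le\dWP(h,\id)^2 .
\end{equation}
For each $D>0$, the supremum of $\pi I^L(h)$ over all $h$ with $\dWP(h,\id)=D$ equals $D^2$.
\end{thm}

\noindent Thus the two metrics are bi-Lipschitz equivalent, and no linear upper bound holds. Combining with Theorem \ref{thm:growth}, we also get $\dWP(h^n,\id)=o(n)$ for every finite-energy $h$, and $O(\sqrt n)$ when the curve is smooth.

\subsection{By-product: the two Schwarzians control the energy}

The difficult half of \eqref{eq:distance} is the lower bound. It rests on the next result. Write $\calS_f=\calA_f'-\frac12\calA_f^2$ for the Schwarzian derivative. For $\phi$ holomorphic on a disk or half-plane with hyperbolic area density $\rho$, put $\|\phi\|_{A_2}^2=\int|\phi|^2\rho^{-1}dA$. Here $\rho=4(1-|z|^2)^{-2}$ on $\D$ and $\D^*$, and $\rho=(\Im z)^{-2}$ on $\H$ and $\H^*$. The quantity
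$$E(\gamma):=\|\calS_f\|_{A_2}^2+\|\calS_g\|_{A_2}^2$$
is M\"obius invariant and does not depend on the choice of Riemann maps.

\begin{thm}\label{thm:schwarzian}
There is a universal constant $C_0$ such that every finite-energy curve satisfies
$$2E(\gamma)\le\pi I^L(\gamma)\le C_0E(\gamma).$$
\end{thm}

\noindent The two sides were known to be finite simultaneously \cite{Cui,TT}. The new point is that $C_0$ does not depend on the quasicircle constant. The upper bound fails if $E(\gamma)$ is replaced by just one of its two terms (Remark \ref{rem:ellipse}). We obtain Theorem \ref{thm:distance} with $c=2/C_0$. Our proof of Theorem \ref{thm:schwarzian} uses compactness, so it gives no numerical value for $C_0$ or $c$, and we do not know their optimal values.

\subsection{Organization}

Section \ref{sec:prelim} states the known results that we use. Section \ref{sec:exponents} studies the stretch exponents and the two families of examples. Section \ref{sec:comparison} proves Theorems \ref{thm:schwarzian} and \ref{thm:distance}. Section \ref{sec:main}, which does not depend on Section \ref{sec:comparison}, proves Theorems \ref{thm:triangle} and \ref{thm:growth}.

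\section{Preliminaries}\label{sec:prelim}

\subsection{Weil--Petersson Teichm\"uller space}

Let $\WP$ be the group of weldings $h=g^{-1}\circ f:\SSS\to\SSS$ of finite-energy curves, and let $\MOB$ be the subgroup of M\"obius maps. We write $I^L(h)$ for the energy of the welded curve. It vanishes exactly on $\MOB$, and it is unchanged by composing $h$ with elements of $\MOB$ on either side. The inverse $h^{-1}$ welds the mirror image of the curve, with the roles of $f$ and $g$ exchanged. Hence $I^L(h^{-1})=I^L(h)$, and inversion exchanges $\|\calS_f\|_{A_2}$ and $\|\calS_g\|_{A_2}$.

Set $T_0(1)=\MOB\backslash\WP$. The Weil--Petersson metric gives a harmonic Beltrami differential $\nu$ on $\D^*$ the squared length $\int_{\D^*}|\nu|^2\rho\,dA$. We use the following facts.

\begin{prop}\label{prop:facts}
\begin{enumerate}[$(i)$]
\item \textup{(\cite{Cui}, \cite[Ch.~I]{TT})} $T_0(1)$ is a connected Hilbert manifold, with global chart $[h]\mapsto\calS_f$ into $A_2(\D)$. The distance $\dWP$ is complete, and the right translations $[h]\mapsto[h\circ k]$, $k\in\WP$, are Riemannian isometries. In this chart a tangent vector $\phi$ at $[\id]$ has length $2\|\phi\|_{A_2}$.
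\item \textup{(\cite[Ch.~II Cor.~3.9]{TT}; see \cite[Thm.~2.1]{BBVW})} The function $\mathbf S:=\pi I^L$ is $C^1$ on $T_0(1)$, with $d\mathbf S_{[h]}(\nu)=4\operatorname{Re}\int_{\D^*}\nu\,\calS_g\,dA$. In particular $\|d\mathbf S_{[h]}\|=4\|\calS_g\|_{A_2}$.
\item \textup{(\cite[App.~A]{TT}; see \cite[Lemmas 5.7 and 6.7]{MY})} For each finite-energy $\gamma$ there are analytic Jordan curves $\gamma_n$ with $I^L(\gamma_n)\to I^L(\gamma)$ and $E(\gamma_n)\to E(\gamma)$.
\item \textup{(\cite{ST,STW})} An increasing homeomorphism $h$ of $\R$ welds a finite-energy curve if and only if it is locally absolutely continuous and $\log h'\in H^{1/2}(\R)$.
\end{enumerate}
\end{prop}

\subsection{The Grunsky operator}

Any $h\in\WP$ can be written $g^{-1}\circ f$ with $f(0)=0$ and $g(\infty)=\infty$. Expand
\begin{equation}\label{eq:grunsky}
\log\frac{f(z)-f(w)}{z-w}=-\sum_{m,n\ge0}b_{mn}z^mw^n .
\end{equation}
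The Grunsky operator $G$ has matrix $G_{mn}=\sqrt{mn}\,b_{mn}$, $m,n\ge1$.

\begin{prop}[{\cite[Ch.~II]{TT}, \cite{W2}}]\label{prop:det}
For $h\in\WP$, the operator $G$ is Hilbert--Schmidt, $\|G\|<1$, and $I^L(h)=-12\log\det(1-G^*G)$.
\end{prop}

\subsection{The pullback operator}

Let $\calH$ be the Hilbert space of complex $H^{1/2}(\SSS)$ functions modulo constants, with
$$\|u\|^2=\sum_n|n||\hat u(n)|^2=\frac1{4\pi^2}\iint\frac{|u(x)-u(y)|^2}{|x-y|^2}\,|dx|\,|dy| .$$
The double integral is M\"obius invariant, so we may replace $\SSS$ by $\R$ when convenient. Split $\calH=\calH_+\oplus\calH_-$ into positive and negative frequencies. Using the orthonormal bases $z^{\pm n}/\sqrt n$, we regard $G$ as an operator from $\calH_-$ to $\calH_+$.

By Nag--Sullivan \cite{NS}, for quasisymmetric $h$ the pullback $\calP_hu=u\circ h$ is bounded and invertible on $\calH$, and it preserves the Hermitian form
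$$Q(u)=\|u_+\|^2-\|u_-\|^2 .$$
Clearly $\calP_{h_1\circ h_2}=\calP_{h_2}\calP_{h_1}$.

\section{Stretch exponents}\label{sec:exponents}

Throughout, $\Phi(r):=\log\cosh r$. On $[0,\infty)$ this function is increasing and convex, $\Phi(r)\le r$, and $\Phi(r)\sim r^2/2$ as $r\to0$. Also
\begin{equation}\label{eq:ratio}
\frac{\Phi(r)}{r^2}=\int_0^1t\,\frac{\tanh(tr)}{tr}\,dt\quad\text{is strictly decreasing in }r>0 .
\end{equation}

\subsection{The exponents of a welding}

\begin{definition}
The \emph{stretch exponents} of $h\in\WP$ are the numbers $r_1(h)\ge r_2(h)\ge\cdots\ge0$ such that $\tanh r_j(h)$ are the singular values of $G$.
\end{definition}

Since $1-\tanh^2=\cosh^{-2}$, Proposition \ref{prop:det} reads
\begin{equation}\label{eq:spec}
I^L(h)=24\sum_j\Phi(r_j(h)).
\end{equation}
The next lemma is essentially contained in \cite{TT,FVW}. We prove it in the form we need.

\begin{lemma}\label{lem:polar}
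Let $h\in\WP$ and $m\ge1$.
\begin{enumerate}[$(i)$]
\item The $m$th exterior power of $\calP_h$ has norm $\exp(r_1(h)+\dots+r_m(h))$.
\item If $\|\calP_hu\|\ge\lambda\|u\|$ on some $m$-dimensional subspace, then $e^{r_m(h)}\ge\lambda$.
\item $r_m(h^{-1})=r_m(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the Faber functions $p_n$ by $\log(1-f(w)/\zeta)=-\sum_{n\ge1}p_n(\zeta)w^n/n$. Each $p_n$ is a polynomial in $1/\zeta$, and \eqref{eq:grunsky} gives
$$p_n(f(z))=z^{-n}+n\sum_{m\ge0}b_{mn}z^m .$$
The function $p_n\circ g$ is holomorphic on $\D^*$, including at $\infty$, and has finite Dirichlet integral. So its boundary values lie in $\calH_-$, and $p_n\circ f=\calP_h(p_n\circ g)$ lies in the closed subspace $\calP_h\calH_-$. Hence this subspace contains the graph $\{u+Gu:u\in\calH_-\}$. It meets $\calH_+$ only in $0$, because $Q$ is negative definite on it. Therefore it equals the graph.

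Take a singular value decomposition $Ge_j^-=(\tanh r_j)e_j^+$, with orthonormal systems $e_j^\pm\in\calH_\pm$ indexed by those $j$ with $r_j>0$. Let $T$ act on the span of $e_j^+,e_j^-$ by
$$\begin{pmatrix}\cosh r_j&\sinh r_j\\ \sinh r_j&\cosh r_j\end{pmatrix},$$
and as the identity on the orthogonal complement of these planes. Then $T$ preserves $Q$ and maps $\calH_-$ onto the graph of $G$. So $U=T^{-1}\calP_h$ preserves $Q$ and $\calH_-$, and hence also the $Q$-orthogonal complement $\calH_+$. Thus $U$ is unitary.

We have shown $\calP_h=TU$, where $T$ has an orthonormal basis of eigenvectors, with eigenvalues $e^{\pm r_j}$ and possibly $1$. This gives $(i)$, and $(ii)$ is the min-max principle. Finally $\calP_{h^{-1}}=U^{-1}T^{-1}$, and $T^{-1}$ has the same eigenvalues as $T$, so $(iii)$ follows from $(i)$.
\end{proof}

\begin{lemma}\label{lem:comp}
For $h_1,\dots,h_n\in\WP$,
$$I^L(h_1\circ\dots\circ h_n)\le24\sum_j\Phi\big(r_j(h_1)+\dots+r_j(h_n)\big).$$
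\end{lemma}

\begin{proof}
Put $x_j=r_j(h_1\circ\dots\circ h_n)$ and $y_j=r_j(h_1)+\dots+r_j(h_n)$. Norms of exterior powers are submultiplicative, so Lemma \ref{lem:polar}$(i)$ gives $\sum_{j\le m}(y_j-x_j)\ge0$ for all $m$. By convexity,
$$\sum_{j\le m}\big(\Phi(y_j)-\Phi(x_j)\big)\ge\sum_{j\le m}\Phi'(x_j)(y_j-x_j).$$
The right side is non-negative by summation by parts, since $\Phi'(x_j)$ is non-negative and non-increasing in $j$. Let $m\to\infty$ and use \eqref{eq:spec}.
\end{proof}

\subsection{First example: lemniscates}\label{sec:lemniscate}

Fix $N\ge2$. A circle diffeomorphism $h$ is a \emph{lift} of $M\in\MOB$ if $h(z)^N=M(z^N)$. The lifts form the $N$-fold cover of $\MOB$, a subgroup familiar from the theory of Virasoro coadjoint orbits \cite{Wit}. Put
$$M_t(\zeta)=\frac{\zeta-\tanh t}{1-\zeta\tanh t},\qquad\kappa_N=4\Big(N-\frac1N\Big),$$
and let $h_{N,t}$ be the lift of $M_t$ that fixes $1$. Then $h_{N,s}\circ h_{N,t}=h_{N,s+t}$, and $h_{N,t}$ fixes all $2N$th roots of unity.

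\begin{lemma}\label{lem:lemniscate}
If $h$ is a lift of $M$ and $|M(0)|=\tanh t$, then $h$ welds an analytic $e^{2t}$-quasicircle and $I^L(h)=\kappa_N\Phi(t)$.
\end{lemma}

\begin{proof}
After composing with rotations on both sides we may assume $M=M_t$. Let $\alpha=\tanh t$ and
\begin{equation}\label{eq:lemmaps}
f(z)=(1-\alpha^2)^{1/N}z(1-\alpha z^N)^{-1/N},\qquad g(z)=z(1+\alpha z^{-N})^{1/N}.
\end{equation}
Then $f(z)^N=\alpha+M_t(z^N)$ and $g(z)^N=\alpha+z^N$. So $f$ and $g$ are Riemann maps for the analytic curve $\{|w^N-\alpha|=1\}$, and $g^{-1}\circ f$ is a lift of $M_t$. Since $e^{-2t}\le|h'|\le e^{2t}$, the radial extension of $h$ is $e^{2t}$-quasiconformal, which gives the quasicircle constant.

We have
$$f'(z)=(1-\alpha^2)^{1/N}(1-\alpha z^N)^{-1-1/N},\qquad g'(z)=(1+\alpha z^{-N})^{-1+1/N}.$$
Let $\Lambda=-\log(1-\alpha^2)=2\Phi(t)$. Expanding $\log f'$ and $\log g'$ in power series, the three terms of \eqref{eq:disk} are $N(1+1/N)^2\Lambda$, $N(1-1/N)^2\Lambda$ and $-4\Lambda/N$. Their sum is $2(N-1/N)\Lambda=\kappa_N\Phi(t)$.
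\end{proof}

\subsection{Second example: separated bumps}\label{sec:bumps}

Here we work on $\R$. Fix a smooth function $\chi$ that is positive on $(\frac13,\frac23)$ and zero elsewhere, and let $\varphi_\tau$ be the flow of the vector field $\chi\,\partial_x$.

\begin{lemma}\label{lem:bumps}
There are constants $L\ge2$, $\tau_1\in(0,1]$ and $c_0>0$ with the following property. Let $0\le\tau\le\tau_1$, and let $k:\R\to\R$ be a finite-energy welding such that
$$k(x)=Li+\varphi_\tau(x-Li)\quad\text{on }[Li,Li+1]$$
for $m$ different integers $i$. Then $I^L(k)\ge c_0m\tau^2$.
\end{lemma}

\begin{proof}
Take a real $u\in C_c^\infty(0,1)$ with $u(\frac13)=0$ and $u(\frac23)=1$. As $\tau\to\infty$, the functions $u\circ\varphi_\tau$ converge pointwise to a function with a jump at $\frac13$. By Fatou's lemma $\|u\circ\varphi_\tau\|^2\to\infty$. This smooth function of $\tau$ therefore has positive derivative at some $\tau_0$. Replacing $u$ by $u\circ\varphi_{\tau_0}$, we find $\beta>0$ and $\tau_1\in(0,1]$ such that
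\begin{equation}\label{eq:diag}
\|u\circ\varphi_\tau\|^2\ge\|u\|^2+2\beta\tau,\qquad0\le\tau\le\tau_1 .
\end{equation}
Put $u_i^\tau(x)=u(\varphi_\tau(x-Li))$. For $i\ne j$ the supports are disjoint, so
$$\langle u_i^\tau,u_j^\tau\rangle=-\frac1{2\pi^2}\int_0^1\!\!\int_0^1\frac{u(\varphi_\tau(x))\,u(\varphi_\tau(y))}{(x-y+L(i-j))^2}\,dx\,dy .$$
Hence, with $C$ independent of $L\ge2$,
$$|\langle u_i^0,u_j^0\rangle|\le\frac{C}{L^2(i-j)^2},\qquad\big|\langle u_i^\tau,u_j^\tau\rangle-\langle u_i^0,u_j^0\rangle\big|\le\frac{C\tau}{L^2(i-j)^2}.$$
Fix $L$ so that $CL^{-2}\sum_{n\ne0}n^{-2}\le\min(\beta,\|u\|^2)$. By Schur's test and \eqref{eq:diag}, every finitely supported sequence $(a_i)$ satisfies
$$\Big\|\sum a_iu_i^0\Big\|^2\le2\|u\|^2\sum|a_i|^2,\qquad\Big\|\sum a_iu_i^\tau\Big\|^2-\Big\|\sum a_iu_i^0\Big\|^2\ge\beta\tau\sum|a_i|^2 .$$
For the $m$ integers in the statement, $\calP_ku_i^0=u_i^\tau$. Lemma \ref{lem:polar}$(ii)$ gives $e^{2r_m(k)}\ge1+\beta\tau/(2\|u\|^2)$. Now \eqref{eq:spec} yields $I^L(k)\ge24m\,\Phi(r_m(k))\ge c_0m\tau^2$ for a suitable $c_0>0$.
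\end{proof}

\section{Comparison with the Schwarzians and the distance}\label{sec:comparison}

\subsection{The lower bound in Theorem \ref{thm:schwarzian}}

\begin{lemma}\label{lem:easy}
For $h\in\WP$, both $\|\calS_f\|_{A_2}^2$ and $\|\calS_g\|_{A_2}^2$ are at most $3\pi\|G\|_{\mathrm{HS}}^2$, and $3\pi\|G\|_{\mathrm{HS}}^2\le\frac\pi4I^L(h)$.
\end{lemma}

\begin{proof}
Applying $\partial_z\partial_w$ to \eqref{eq:grunsky} and setting $w=z$ gives
$$\calS_f(z)=-6\sum_{N\ge2}z^{N-2}\sum_{m+n=N}\sqrt{mn}\,G_{mn}.$$
The monomials are orthogonal in $A_2(\D)$, and
\begin{equation}\label{eq:monomial}
\|z^{N-2}\|_{A_2}^2=\frac{\pi}{2(N^3-N)},\qquad\sum_{m+n=N}mn=\frac{N^3-N}6 .
\end{equation}
By Cauchy--Schwarz, $\|\calS_f\|_{A_2}^2\le3\pi\|G\|_{\mathrm{HS}}^2$. For $g$, apply this to $h^{-1}$ and use Lemma \ref{lem:polar}$(iii)$. Finally $I^L(h)\ge12\|G\|_{\mathrm{HS}}^2$ by Proposition \ref{prop:det}.
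\end{proof}

\subsection{The signed conformal radius}

By Proposition \ref{prop:facts}$(iii)$ and M\"obius invariance, it is enough to prove the upper bound in Theorem \ref{thm:schwarzian} for analytic curves through $\infty$. Let $\gamma$ be such a curve, with Riemann maps $f:\H\to\Omega$ and $g:\H^*\to\Omega^*$ fixing $\infty$. Both maps extend conformally across $\R\cup\{\infty\}$, so $\calA_f$ and $\calA_g$ are $O(|z|^{-3})$ at $\infty$.

Write $y=\Im z$. Define $v:\C\to\R$ by $v=0$ on $\gamma$ and
$$v(f(z))=y|f'(z)|\quad(z\in\H),\qquad v(g(z))=y|g'(z)|\quad(z\in\H^*).$$
Thus $v$ is half the conformal radius, taken positive in $\Omega$ and negative in $\Omega^*$. The relation between its Hessian and the Schwarzian on one side of the curve is classical; see \cite{Osg}. We use $v$ on both sides at once.

\begin{lemma}\label{lem:hessian}
The function $v$ is $C^1$, its gradient is locally Lipschitz, $|\nabla v|\le2$, and
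$$\int_\C|D^2v|^2\,dA=4E(\gamma).$$
\end{lemma}

\begin{proof}
Differentiating at $w=f(z)$ gives
$$v_w=\frac{|f'|}{2f'}(y\calA_f-i),\qquad v_{ww}=\frac{|f'|}{2(f')^2}\,y\,\calS_f,\qquad v_{w\bar w}=\frac{y|\calA_f|^2-2\Im\calA_f}{4|f'|},$$
and the same formulas hold for $g$. Bieberbach's inequality $|a_2|\le2$, transferred to the half-plane, says
\begin{equation}\label{eq:koebe}
|y\calA_f(z)-i|\le2 ,
\end{equation}
and likewise for $g$. So $|\nabla v|=2|v_w|\le2$. On $\gamma$ the one-sided values of $v_w$ agree, because $f'/|f'|$ and $g'/|g'|$ are the same unit tangent vector. Since $v$ is smooth up to $\gamma$ from each side, it is $C^1$ with locally Lipschitz gradient.

The formulas show that $v_{ww}$ and $v_{w\bar w}$ are in $L^2(\C)$, and that $\int_\C|v_{ww}|^2dA=E(\gamma)/4$. As distributions, $\partial_{\bar w}^2v_{ww}=\partial_w\partial_{\bar w}v_{w\bar w}$. So the Fourier transforms of $v_{ww}$ and $v_{w\bar w}$ have the same modulus almost everywhere, and the two functions have the same $L^2$ norm. It remains to note that $|D^2v|^2=8|v_{ww}|^2+8|v_{w\bar w}|^2$.
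\end{proof}

\subsection{A maximal function estimate}

A small Schwarzian only says that $f$ is close to a M\"obius map, whereas \eqref{eq:half} measures how far $f$ is from being affine. The next lemma bridges this gap, using the control of $D^2v$ on both sides of the curve. Let $\calM$ be the centered Hardy--Littlewood maximal operator on $\C$.

\begin{lemma}\label{lem:key}
There is a universal $c_1>0$ such that, for $\gamma,f,v$ as above and $z\in\H$,
$$y|\calA_f(z)|\ge1\quad\Longrightarrow\quad v(f(z))\cdot\calM\big(|D^2v|\big)(f(z))\ge c_1 .$$
\end{lemma}

\begin{proof}
Both quantities are unchanged by affine changes of coordinates in $\H$ and in $\C$. So if the lemma fails, there are curves $\gamma_n$, with associated $f_n,\Omega_n,v_n$, such that
$$f_n(i)=0,\qquad|f_n'(i)|=v_n(0)=1,\qquad|\calA_{f_n}(i)|\ge1,\qquad\calM(|D^2v_n|)(0)\to0 .$$
In particular $D^2v_n\to0$ in $L^1_{\mathrm{loc}}(\C)$. We pass to subsequences freely.

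\emph{Step 1: the maps $f_n$ converge to a M\"obius map.} The $v_n$ are $2$-Lipschitz, so they converge locally uniformly to a function $\ell$. It is affine, since $D^2\ell=0$, and $\ell(0)=1$. The conformal radius of $\Omega_n$ at $0$ is $2$, so by the Schwarz lemma $v_n$ has a zero in $\{|w|\le2\}$. The same is then true of $\ell$. After a rotation,
$$\ell(w)=1+\frac{\Im w}{d}\quad\text{for some }0<d\le2 .$$
The domains $\Omega_n=\{v_n>0\}$ converge to the half-plane $\Pi=\{\ell>0\}$ in the sense of Carath\'eodory kernels. By the kernel theorem \cite[Thm.~1.8]{Pom}, $f_n$ converges locally uniformly to a conformal map $f_\infty:\H\to\Pi$, which must be M\"obius. The inverses converge locally uniformly on $\Pi$.

We will show that $f_\infty(\infty)=\infty$. Then $f_\infty$ is affine and $\calA_{f_n}(i)\to0$, a contradiction. Let
$$F_n=\frac{f_n^{-1}-i}{f_n^{-1}+i}:\Omega_n\to\D ,$$
and define $F_\infty$ in the same way from $f_\infty$. Each $F_n$ extends to a homeomorphism of the closures in the sphere, with $F_n(0)=0$ and $F_n(\infty)=1$. We must show that $F_\infty(\infty)=1$.

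\emph{Step 2: choice of circles.} Fix $R\ge3$ and put $\delta=2\pi/\sqrt{\log R}$. Let $C_s=\{|w|=s\}$, and let $L_n(s)$ be the length of $F_n(\Omega_n\cap C_s)$. By Cauchy--Schwarz,
$$\int_R^{R^2}L_n(s)^2\,\frac{ds}s\le2\pi\int_{\Omega_n}|F_n'|^2\,dA=2\pi^2 .$$
So $L_n(s)\le\delta$ on a subset of $[R,R^2]$ of $ds/s$-measure at least $\frac12\log R$. For almost every $s$, the oscillation of $\nabla v_n$ on $C_s$ is at most $\int_{C_s}|D^2v_n|\,|dw|$. The integral of this bound over $s\in[R,R^2]$ tends to $0$. We can therefore choose $s_n\in[R,R^2]$ such that $L_n(s_n)\le\delta$ and the oscillation of $\nabla v_n$ on $C_{s_n}$ tends to $0$. We may assume $s_n\to s\in[R,R^2]$.

\emph{Step 3: each circle meets $\Omega_n$ in one arc.} Along a subsequence, $\nabla v_n$ converges uniformly on $C_{s_n}$ to a constant vector. Hence the functions $\theta\mapsto v_n(s_ne^{i\theta})$ converge in $C^1$. Their limit is $1+(s/d)\sin\theta$, which has exactly two zeros, both simple, because $s>d$. So for large $n$ the set $\sigma_n=\Omega_n\cap C_{s_n}$ is a single arc. It has its endpoints on $\gamma_n$ and contains $is_n$.

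\emph{Step 4: conclusion.} The curve $F_n^{-1}([0,1))$ runs from $0$ to $\infty$ inside $\Omega_n$, so it meets $\sigma_n$. Thus $F_n(\sigma_n)$ is an arc of length at most $\delta$ that ends on $\SSS$ and contains a point $x\in[0,1)$. It follows that $1-x\le\delta$, and so $|F_n(is_n)-1|\le2\delta$. In the limit,
$$|F_\infty(is)-1|\le\frac{4\pi}{\sqrt{\log R}}\quad\text{for some }s\ge R .$$
Since $F_\infty$ is M\"obius, letting $R\to\infty$ gives $F_\infty(\infty)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:schwarzian}}

We now absorb the quadratic term in $\calS_f=\calA_f'-\frac12\calA_f^2$ wherever $y|\calA_f|$ is small. This is a familiar device; compare \cite{BJ}.

\begin{proof}[Proof of Theorem \ref{thm:schwarzian}]
The lower bound is Lemma \ref{lem:easy}. For the upper bound, let $\gamma$ be analytic through $\infty$, and let $B=\{z\in\H:y|\calA_f(z)|\ge1\}$. By a change of variables, Lemma \ref{lem:key}, the maximal theorem and Lemma \ref{lem:hessian},
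\begin{equation}\label{eq:bad}
\int_B\frac{dA}{y^2}=\int_{f(B)}\frac{dA}{v^2}\le c_1^{-2}\int_\C\calM\big(|D^2v|\big)^2\,dA\le C\,E(\gamma),
\end{equation}
with $C$ universal.

Write $\|\cdot\|_2$ for the norm of $L^2(\H)$. Green's formula for $y^2$ and $|\calA_f|^2$ gives $2\|y\calA_f'\|_2^2=\|\calA_f\|_2^2$. The boundary terms vanish because $y^2$ vanishes to second order on $\R$ and $\calA_f=O(|z|^{-3})$. Off $B$ we have $y|\calA_f|^2\le|\calA_f|$. On $B$ we have $y|\calA_f|^2\le9/y$, by \eqref{eq:koebe}. Hence
\begin{align*}
\frac1{\sqrt2}\|\calA_f\|_2=\|y\calA_f'\|_2&\le\|y\calS_f\|_2+\frac12\|y\calA_f^2\|_2\\
&\le\|\calS_f\|_{A_2}+\frac12\|\calA_f\|_2+\frac92\Big(\int_B\frac{dA}{y^2}\Big)^{1/2}.
\end{align*}
Since $\|\calA_f\|_2$ is finite and $1/\sqrt2>1/2$, this and \eqref{eq:bad} give $\|\calA_f\|_2^2\le C'E(\gamma)$ with $C'$ universal. The same bound for $g$ follows by reflecting $\gamma$. Then \eqref{eq:half} gives $\pi I^L(\gamma)\le2C'E(\gamma)$.
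\end{proof}

\begin{remark}\label{rem:ellipse}
Consider the ellipse with exterior map $g(z)=z+\alpha/z$, and let $\alpha\uparrow1$. The Grunsky matrix of $g$ is diagonal with entries $\alpha^n$, so $I^L=-12\sum_n\log(1-\alpha^{2n})\asymp(1-\alpha)^{-1}$. On the other hand $\calS_g=-6\alpha(z^2-\alpha)^{-2}$, so $\|\calS_g\|_{A_2}^2\asymp\log\frac1{1-\alpha}$. Thus a single Schwarzian does not control the energy up to a universal constant.
\end{remark}

\subsection{Weil--Petersson distance}

Bounding distances through the gradient of the Liouville action is the method of \cite{Sch,BBVW}. By Remark \ref{rem:ellipse}, the gradient of $\sqrt{\mathbf S}$ can be arbitrarily small far from the origin. We get around this by moving both endpoints, so that both Schwarzians are available.

We use Ekeland's principle \cite{Eke} in the following form. Let $(X,d)$ be a complete metric space, $\Psi:X\to[0,\infty)$ continuous, $x_0\in X$ and $\lambda>0$. Then there is $x\in X$ with
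\begin{equation}\label{eq:ekeland}
\Psi(x)+\lambda d(x,x_0)\le\Psi(x_0)\quad\text{and}\quad\Psi(x')\ge\Psi(x)-\lambda d(x,x')\ \text{ for all }x'\in X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
\emph{Upper bound.} By Proposition \ref{prop:facts}$(ii)$ and Lemma \ref{lem:easy}, $\|d\mathbf S\|\le2\sqrt{\mathbf S}$. So $\sqrt{\mathbf S+\varepsilon}$ is $1$-Lipschitz for every $\varepsilon>0$, and hence so is $\sqrt{\mathbf S}$. This gives $\mathbf S(h)\le\dWP(h,\id)^2$.

\emph{Lower bound.} Give $X=T_0(1)\times T_0(1)$ the sum of the distances in the two factors, and define
$$\Psi([k_1],[k_2])=\sqrt{\mathbf S(k_1\circ k_2^{-1})}.$$
This function is well defined and symmetric, and it vanishes exactly on the diagonal. By right invariance it is $1$-Lipschitz in each variable. Fix $0<\lambda<\sqrt{2/C_0}$, and let $x=([k_1],[k_2])$ satisfy \eqref{eq:ekeland} for $x_0=([h],[\id])$.

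Suppose $\Psi(x)>0$. Let $\gamma$ be the curve welded by $k_1\circ k_2^{-1}$, with Riemann maps $f$ and $g$. By Proposition \ref{prop:facts}$(i)$ and $(ii)$, the differential of $\Psi$ at $x$ in the first variable has norm $2\|\calS_g\|_{A_2}/\Psi(x)$. Exchanging the variables inverts the welding, so the differential in the second variable has norm $2\|\calS_f\|_{A_2}/\Psi(x)$. By the second inequality in \eqref{eq:ekeland}, both norms are at most $\lambda$. Theorem \ref{thm:schwarzian} now gives
$$\Psi(x)^2\le C_0E(\gamma)\le\tfrac12C_0\lambda^2\,\Psi(x)^2<\Psi(x)^2,$$
a contradiction.

Hence $[k_1]=[k_2]$, and the first inequality in \eqref{eq:ekeland} gives
$$\lambda\,\dWP(h,\id)\le\lambda\big(\dWP(h,k_1)+\dWP(k_2,\id)\big)\le\sqrt{\mathbf S(h)}.$$
Letting $\lambda\uparrow\sqrt{2/C_0}$ proves the lower bound with $c=2/C_0$.

\emph{Sharpness.} The path $t\mapsto[h_{N,t}]$ from \S\ref{sec:lemniscate} is smooth by \eqref{eq:lemmaps}, and has constant speed by right invariance. From \eqref{eq:lemmaps}, $\calS_f=(N^2-1)\,t\,z^{N-2}+O(t^2)$ as $t\to0$. By Proposition \ref{prop:facts}$(i)$ and \eqref{eq:monomial}, the squared speed is $2\pi(N-1/N)=\pi\kappa_N/2$. Together with Lemma \ref{lem:lemniscate} and the upper bound, this gives
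$$\pi\kappa_N\Phi(t)=\mathbf S(h_{N,t})\le\dWP(h_{N,t},\id)^2\le\pi\kappa_Nt^2/2 .$$
Given $D>0$, we may thus choose $t_N>0$ with $\dWP(h_{N,t_N},\id)=D$. Then $\Phi(t_N)\le D^2/(\pi\kappa_N)$, so $t_N\to0$ as $N\to\infty$. Therefore $\mathbf S(h_{N,t_N})/D^2\ge2\Phi(t_N)/t_N^2\to1$.
\end{proof}

\section{Proof of the main inequalities}\label{sec:main}

\subsection{The triangle inequality and the exact range}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
Let $\psi=\sqrt{24\Phi}$. By \eqref{eq:ratio}, $\psi(r)/r$ is strictly decreasing. Hence $\psi(r+s)\le\psi(r)+\psi(s)$, with strict inequality when $r,s>0$. Put $r_j=r_j(h_\gamma)$ and $s_j=r_j(h_\eta)$. By Lemma \ref{lem:comp}, Minkowski's inequality and \eqref{eq:spec},
\begin{align*}
\sqrt{I^L(\gamma\circ\eta)}\le\Big(\sum_j\psi(r_j+s_j)^2\Big)^{1/2}&\le\Big(\sum_j\big(\psi(r_j)+\psi(s_j)\big)^2\Big)^{1/2}\\
&\le\sqrt{I^L(\gamma)}+\sqrt{I^L(\eta)}.
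\end{align*}
If both energies are positive, then $r_1,s_1>0$ and the middle inequality is strict. Now apply the same result to
$$h_\gamma=(h_\gamma\circ h_\eta)\circ h_\eta^{-1}\quad\text{and}\quad h_\eta=h_\gamma^{-1}\circ(h_\gamma\circ h_\eta).$$
This gives the left inequality in \eqref{eq:triangle}, and shows that it is strict when all three energies are positive. So \eqref{eq:range} is necessary.

Conversely, let $a,b,c>0$ satisfy \eqref{eq:range}. For $N\ge2$, define $s,t>0$ by $\kappa_N\Phi(s)=a$ and $\kappa_N\Phi(t)=b$. Take
$$h_\gamma=h_{N,s},\qquad h_\eta=e^{i\theta/N}h_{N,t},\qquad0\le\theta\le\pi .$$
By Lemma \ref{lem:lemniscate} these have energies $a$ and $b$. Their composition is a lift of $\zeta\mapsto M_s(e^{i\theta}M_t(\zeta))$. The modulus of this map at $0$ varies continuously from $\tanh(s+t)$ at $\theta=0$ to $\tanh|s-t|$ at $\theta=\pi$. So $I^L(\gamma\circ\eta)$ takes every value in
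$$\big[\kappa_N\Phi(|s-t|),\ \kappa_N\Phi(s+t)\big].$$
As $N\to\infty$ we have $s\sqrt{\kappa_N/2}\to\sqrt a$ and $t\sqrt{\kappa_N/2}\to\sqrt b$. Hence the endpoints of this interval tend to $(\sqrt a-\sqrt b)^2$ and $(\sqrt a+\sqrt b)^2$, and it contains $c$ for all large $N$. Since $s,t\to0$, the quasicircle constants $e^{2s}$ and $e^{2t}$ tend to $1$.
\end{proof}

\subsection{Optimal growth under self-composition}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
$(i)$ Let $r_j=r_j(h_\gamma)$. By Lemma \ref{lem:comp}, \eqref{eq:ratio} and $\Phi(r)\le r$,
\begin{equation}\label{eq:iterate}
\frac{I^L(\gamma^n)}{n^2}\le24\sum_j\frac{\Phi(nr_j)}{n^2}\le24\sum_j\min\Big(\Phi(r_j),\frac{r_j}n\Big).
\end{equation}
The last sum is at most $I^L(\gamma)$ by \eqref{eq:spec}, and it tends to $0$ by dominated convergence.

$(ii)$ Let $L,\tau_1,c_0$ be as in Lemma \ref{lem:bumps}. Choose positive integers $n_1<n_2<\cdots$ such that $\varepsilon_n\le c_04^{-k-1}$ for all $n>n_k$. Put
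$$t_k=\tau_1/n_k,\qquad m_k=\lceil4^{-k}t_k^{-2}\rceil .$$
Since $n_k\ge k$, we have $\sum_km_kt_k^2\le\sum_k(4^{-k}+t_k^2)<\infty$. Partition the positive integers into blocks $J_k$ with $m_k$ elements each. Define $h:\R\to\R$ by
$$h(x)=Li+\varphi_{t_k}(x-Li)\quad\text{for }x\in[Li,Li+1],\ i\in J_k,$$
and $h(x)=x$ elsewhere. Then $\log h'$ is a sum of disjointly supported translates of the functions $\log\varphi_{t_k}'$, whose $W^{1,2}(\R)$ norms are $O(t_k)$. So $\log h'\in W^{1,2}(\R)\subset H^{1/2}(\R)$. By Proposition \ref{prop:facts}$(iv)$, $h$ welds a finite-energy curve $\gamma$.

Let $n_k<n\le n_{k+1}$. On the $m_{k+1}$ intervals indexed by $J_{k+1}$, the iterate $h^n$ is a translate of $\varphi_\tau$ with $\tau=nt_{k+1}\le\tau_1$. Lemma \ref{lem:bumps} gives
$$I^L(\gamma^n)\ge c_0m_{k+1}t_{k+1}^2n^2\ge c_04^{-k-1}n^2\ge\varepsilon_nn^2 .$$
This covers every $n>n_1$.

$(iii)$ If $\gamma$ is $C^\infty$, then $f$ is smooth on $\overline\D$ with non-vanishing derivative \cite[Thms.~3.5 and 3.6]{Pom}. The function \eqref{eq:grunsky} is then smooth on $\SSS\times\SSS$, so $\sum_{m,n}|G_{mn}|<\infty$ and $G$ is trace class. Hence $\sum_jr_j<\infty$, and \eqref{eq:iterate} gives $I^L(\gamma^n)\le24\,n\sum_jr_j$. Finally, for $h_\gamma=h_{N,t}$ with $t>0$, Lemma \ref{lem:lemniscate} gives $I^L(\gamma^n)/n=\kappa_N\Phi(nt)/n\to\kappa_Nt$.
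\end{proof}

\end{document}
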